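\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The excess of the fundamental gap: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amato, Bucur and Fragal\`a showed that the Dirichlet fundamental gap of a convex domain of diameter $D$ and width $w$ exceeds the Andrews--Clutterbuck bound $3\pi^2/D^2$ by a dimensional multiple of $w^6/D^8$. We give a short proof, which is the same in all dimensions and yields an explicit constant. The domain is decomposed into the needles of a $1$-Lipschitz function. An explicit barrier shows that a needle contributes to the excess unless it carries substantial volume near both extreme values of that function. An elementary bound for two sets at almost constant distance from each other shows that such needles are few.
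\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $\Om\subset\R^N$ be an open bounded convex set. We write $D$ for its diameter and $w$ for its width, the least distance between two parallel supporting hyperplanes. We denote by $\lambda_1<\lambda_2$ the first two eigenvalues of the Dirichlet Laplacian, and by $u_1>0$ and $u_2$ corresponding eigenfunctions, normalized in $L^2(\Om)$.

The inequality $\lambda_2-\lambda_1\ge 3\pi^2/D^2$ for the fundamental gap was suggested by van den Berg \cite{vdB}, Yau \cite{Y86} and Ashbaugh--Benguria \cite{AB}. Starting from the log-concavity of $u_1$, due to Brascamp--Lieb \cite{BL}, Singer--Wong--Yau--Yau \cite{SWYY} obtained it with $\frac14$ in place of $3$, and Yu--Zhong \cite{YZ} with $1$. Andrews and Clutterbuck reached the sharp constant by proving \cite[Theorem 1.5]{AC} that, for all $x\neq y$ in $\Om$,
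\begin{equation}\label{f:AC}
\big(\nabla\log u_1(y)-\nabla\log u_1(x)\big)\cdot\frac{y-x}{|y-x|}\le-\frac{2\pi}{D}\tan\Big(\frac{\pi|y-x|}{2D}\Big).
\end{equation}
Ni \cite{Ni} later gave an elliptic version of their argument.

The constant $3\pi^2$ is approached by thin boxes, and Yau \cite{Y93} asked whether it is ever attained when $N\ge2$. Amato, Bucur and Fragal\`a \cite[Theorem 1]{ABF} showed that it is not, in the following quantitative form.

\begin{theorem}\label{t:main}
For each $N\ge2$ there is $\overline c=\overline c(N)>0$ such that all open bounded convex sets $\Om\subset\R^N$ satisfy
\[
\lambda_2-\lambda_1\ge\frac{3\pi^2}{D^2}+\overline c\,\frac{w^6}{D^8}.
\]
\end{theorem}

Their proof, the only one we know of, combines \eqref{f:AC} with convex partitions in the style of Payne--Weinberger \cite{PW}. It solves a one-dimensional problem by a stratified rearrangement, proves strictness separately, studies planar partitions through a cascade of cases, and reaches higher dimensions by slicing. The purpose of this note is to prove Theorem \ref{t:main} without any of these steps. We deduce it from an estimate whose constant does not depend on the dimension.

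\begin{theorem}\label{t:spectral}
Let $N\ge2$ and $c_0=10^{-43}$. All open bounded convex sets $\Om\subset\R^N$ satisfy
\begin{equation}\label{f:spectral}
\lambda_2-\lambda_1\ge\frac{3\pi^2}{D^2}+\frac{c_0}{\lambda_2^3\,D^8}.
\end{equation}
\end{theorem}

Apart from textbook facts, we quote two results. One is \eqref{f:AC}, which is also the starting point of \cite{ABF}. The other is Klartag's needle decomposition \cite{K}, a general disintegration theorem for the Lebesgue measure, recalled as Theorem \ref{t:needles}. It takes the place of the Payne--Weinberger partitions. Its advantage here is that all the needles are parametrized by a single $1$-Lipschitz function, which lets us compare the endpoints of different needles.

Several ideas come from earlier work. We keep the general plan of \cite{ABF}: reduce the gap to weighted one-dimensional problems, gain a cubic term on short cells, gain on cells whose profile is far from constant, and use that $u_2$ cannot concentrate. Proposition \ref{p:comparison} is a one-dimensional form of the two-point maximum principle of \cite{AC,Ni}. Sorting needles into long and short ones, and locating the endpoints of the long ones, is the method of Cavalletti--Maggi--Mondino \cite{CMM} and Cavalletti--Mondino--Semola \cite{CMS} for stability under positive Ricci curvature. What we add is the barrier \eqref{f:barrier} and the use of the volume bound in Proposition \ref{p:volume}.

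\begin{remark}
The proof gives Theorem \ref{t:main} with $\overline c=c_0\,\pi^{-6}N^{-9}(N+3)^{-3}$; we have not tried to optimize this value. The boxes $(0,1)\times(0,\e)^{N-1}$ show that the exponent of $w$ cannot be smaller than $2$, and we do not determine the best exponent. We also do not treat the Neumann analogue, for which see \cite[Theorem 2]{ABF} and \cite{ABF2,WX}.
\end{remark}

\begin{remark}
Theorem \ref{t:spectral} holds, with the same proof, for the Dirichlet eigenvalues of $-\Delta+V$ when $V\in C^\infty(\overline\Om)$ is convex and nonnegative. Indeed, \eqref{f:AC} is proved in \cite{AC} for convex potentials, and a nonnegative potential only decreases the heat kernel. In particular, the gap inequality is strict for these operators when $N\ge2$.
\end{remark}

\medskip
\noindent{\bf Outline of the proof.} We normalize $D=\pi$ and fix a small $\delta>0$.

\smallskip
{\it I. One needle.} On a needle, the relevant weight is $hu_1^2$, where the profile $h$ is the density coming from the disintegration. The first nontrivial Neumann eigenvalue of this weight is at least $3$. It is at least $3+c\delta^3$ unless the needle is \emph{full}, which means roughly that it has length at least $\pi-2\delta$ and that $h$ does not decay towards its ends.

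\smallskip
{\it II. Localization.} Integrating over the needles gives an excess of order $\delta^3$, provided the full needles carry at most half of $\int u_2^2$.

\smallskip
{\it III. Full needles are few.} Let $A$ and $B$ be the sets where the Lipschitz function is within $2\delta$ of $-\frac\pi2$ and of $\frac\pi2$, respectively. Every point of $A$ is at distance between $\pi-4\delta$ and $\pi$ from every point of $B$. This forces $|A|\,|B|\lesssim\delta^{N+1}$. Each full needle runs for a length $\delta$ in both sets, so the full needles have total cross-section $\lesssim\delta^{(N-1)/2}$. They therefore carry at most half of $\int u_2^2$ when $\delta$ is a small multiple of $1/\lambda_2$, and $1/\lambda_2\gtrsim w^2$.

\medskip
Sections \ref{s:1D}, \ref{s:needles} and \ref{s:excess} carry out these three steps in order. The Appendix contains two routine verifications.

\section{The one-dimensional lower bound}\label{s:1D}

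Let $J\subseteq(-\frac\pi2,\frac\pi2)$ be an open interval. For a smooth positive log-concave weight $p$ on $J$, which is necessarily bounded, set
\[
\mu_1(J,p):=\inf\Big\{\frac{\int_J (v')^2p}{\int_J v^2p}\ :\ v\in C^1(J),\ \ 0<\int_J v^2p<\infty,\ \ \int_J vp=0\Big\}.
\]
We consider weights $p=hq^2$, where $h$ and $q$ are smooth and positive on $J$, $h$ is log-concave, and
\begin{equation}\label{f:q}
(\log q)'(x)-(\log q)'(y)\ge2\tan\frac{y-x}{2}\qquad\text{for all }x<y\text{ in }J.
\end{equation}
We extend $h$ by zero outside $J$. From now on,
\[
0<\delta<\frac\pi4,\qquad \ell:=\frac\pi2-\delta,\qquad \e:=\frac12\sin^3\frac\delta2 .
\]

\begin{definition}
The profile $h$ is \emph{full} if $h(-\ell)\,h(\ell)>e^{-8}\,h(0)^2$. In particular, this requires $[-\ell,\ell]\subset J$.
\end{definition}

\begin{theorem}\label{t:1d}
We have $\mu_1(J,hq^2)\ge3$. If $h$ is not full, then $\mu_1(J,hq^2)\ge3+3\e$.
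\end{theorem}

We first derive the theorem from the following comparison principle, and then prove the principle.

\begin{proposition}\label{p:comparison}
For $x<y$ in $J$, put
\[
\rho:=\frac{y-x}2,\qquad \beta(x,y):=\frac{(\log p)'(x)-(\log p)'(y)}2.
\]
Let $m>0$, and let $\omega\in C^2([0,|J|/2))$ satisfy $\omega(0)=0$, $\omega'>0$ and
\begin{equation}\label{f:super}
-\omega''(\rho)+\beta(x,y)\,\omega'(\rho)\ge m\,\omega(\rho)\qquad\text{for all }x<y\text{ in }J.
\end{equation}
Then $\mu_1(J,p)\ge m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:1d}]
By \eqref{f:q} and the log-concavity of $h$, the weight $p=hq^2$ satisfies
\[
\beta(x,y)\ge2\tan\rho+\sigma(x,y),\qquad \sigma(x,y):=\frac{(\log h)'(x)-(\log h)'(y)}2\ge0.
\]
Hence $\omega=\sin$ satisfies \eqref{f:super} with $m=3$, which is the first assertion.

Suppose now that $h$ is not full. Set $\rho_0:=\frac\pi2-\frac\delta2$, so that $\e=\frac12\cos^3\rho_0$. We claim that there is a nonincreasing $C^1$ function $k:[0,|J|/2)\to[0,1]$ such that
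\begin{equation}\label{f:k}
k(\rho)=1\ \text{ if }\rho\le\tfrac\pi4,\qquad k(\rho)=0\ \text{ if }\rho\ge\rho_0,\qquad -k'\Big(\frac{y-x}2\Big)\le\sigma(x,y)
\end{equation}
for all $x<y$ in $J$.

If $[-\ell,\ell]\not\subset J$, then $|J|/2\le\rho_0$ and we take $k\equiv1$. Otherwise, consider
\[
E(\tau):=\log\frac{h(0)^2}{h(-\tau)h(\tau)},\qquad 0\le\tau\le\ell .
\]
This function is nondecreasing, $E(0)=E'(0)=0$, and $E(\ell)\ge8$ because $h$ is not full. For $\frac\pi4\le\rho\le\rho_0$ we set
\[
k(\rho):=\Big(1-\frac{E(\tau)}8\Big)_+^2,\qquad \tau:=2\rho-\frac\pi2\in[0,\ell].
\]
This joins the constants $1$ and $0$ in a $C^1$ way. If $x,y\in J$ and $y-x=2\rho$, then $x<-\tau\le\tau<y$. By the log-concavity of $h$,
\[
-k'(\rho)\le\tfrac12E'(\tau)=\tfrac12\big[(\log h)'(-\tau)-(\log h)'(\tau)\big]\le\sigma(x,y),
\]
and the claim is proved.

Our barrier is
\begin{equation}\label{f:barrier}
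\omega(\rho):=\sin\rho-\e\int_0^\rho\frac{k(s)}{\cos^2s}\,ds .
\end{equation}
Wherever $k$ or $k'$ is nonzero we have $\rho\le\rho_0$, and thus $\e/\cos^2\rho\le\frac12\cos\rho$. It follows that $\omega'\ge\frac12\cos\rho>0$. By a direct computation and \eqref{f:k}, it also follows that
\[
-\omega''+2\tan\rho\ \omega'=3\sin\rho+\frac{\e\,k'}{\cos^2\rho}\ge3\sin\rho-\frac\sigma2\cos\rho\ge3\sin\rho-\sigma\omega'.
\]
The integral in \eqref{f:barrier} is at least $\min\{\tan\rho,1\}\ge\sin\rho$, so $\omega\le(1-\e)\sin\rho$. Therefore
\[
-\omega''+\beta\omega'\ge3\sin\rho\ge3(1+\e)\,\omega,
\]
and Proposition \ref{p:comparison} applies with $m=3+3\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comparison}]
Fix $[a,b]\subset J$. Let $\mu$ be the first nonzero eigenvalue, and $g$ a corresponding eigenfunction, of the regular Sturm--Liouville problem
\[
g''+(\log p)'g'=-\mu g\ \text{ in }[a,b],\qquad g'(a)=g'(b)=0.
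\]
For $\theta\in(0,1)$, the function $W:=\omega^\theta$ satisfies \eqref{f:super} with $\theta m$ in place of $m$. Since $\omega'(0)>0$, the quotient $(g(y)-g(x))/W(\rho)$, defined for $a\le x<y\le b$, tends to zero as $y-x\to0$. After multiplying $g$ by a nonzero constant, we may assume that the maximum of this quotient is $1$. Then
\[
Z(x,y):=g(y)-g(x)-W\Big(\frac{y-x}2\Big)
\]
is nonpositive, and it vanishes at some pair $x<y$.

We cannot have $y=b$, since then $\partial_yZ=-W'/2<0$ and $Z$ would be positive nearby. In the same way, $x\ne a$. So the maximum is interior, and
\[
g'(x)=g'(y)=\tfrac12W'(\rho),\qquad 0\ge\frac{d^2}{ds^2}Z(x-s,y+s)\Big|_{s=0}=g''(y)-g''(x)-W''(\rho).
\]
The equation for $g$ now gives
\[
\mu W=\mu\big(g(y)-g(x)\big)=g''(x)-g''(y)+\beta W'\ge-W''+\beta W'\ge\theta mW .
\]
Letting $\theta\to1$, we get $\mu\ge m$. By the variational characterization of $\mu$, every $v\in C^1(J)$ satisfies
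\[
\int_a^b(v')^2p\ge m\Big[\int_a^bv^2p-\Big(\int_a^bvp\Big)^2\Big/\int_a^bp\Big].
\]
We conclude by taking $v$ admissible for $\mu_1(J,p)$ and letting $[a,b]$ increase to $J$.
\end{proof}

\section{Needle decomposition and the localized gap inequality}\label{s:needles}

The next statement is \cite[Theorems 1.4 and 1.5]{K}, specialized to the Lebesgue measure on a convex set, which satisfies the condition $CD(0,N)$.

\begin{theorem}[Klartag]\label{t:needles}
Let $\Om\subset\R^N$, $N\ge2$, be open, bounded and convex, and let $F\in L^1(\Om)$ have integral zero. There exist a $1$-Lipschitz function $\varphi:\Om\to\R$, a measurable set $S\subseteq\Om$ outside which $F=0$ a.e., and a measure space $(Q,\nu)$ with the following properties. To $\nu$-a.e.\ $\alpha\in Q$ there correspond an open interval $J_\alpha$, a unit speed parametrization $\gamma_\alpha:J_\alpha\to\Om$ of a segment, and a smooth function $h_\alpha:J_\alpha\to(0,\infty)$, such that:
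\begin{itemize}
\item[(i)] $\varphi(\gamma_\alpha(t))=t$ for all $t\in J_\alpha$;
\item[(ii)] $h_\alpha^{1/(N-1)}$ is concave;
\item[(iii)] $\int_{J_\alpha}(F\circ\gamma_\alpha)\,h_\alpha\,dt=0$;
\item[(iv)] for every Borel function $G\ge0$ on $\Om$, the inner integral below is a measurable function of $\alpha$, and
\[
\int_SG\,dx=\int_Q\Big(\int_{J_\alpha}(G\circ\gamma_\alpha)\,h_\alpha\,dt\Big)\,d\nu(\alpha).
\]
\end{itemize}
\end{theorem}

Assume $D=\pi$, and apply the theorem to $F=u_1u_2$. The oscillation of $\varphi$ is at most $\pi$. After adding a constant to $\varphi$, we may thus assume that $|\varphi|\le\frac\pi2$, so that $J_\alpha\subseteq(-\frac\pi2,\frac\pi2)$. We set
\[
Q_\delta:=\{\alpha\in Q:\ h_\alpha\text{ is full}\},\qquad M_\alpha:=\int_{J_\alpha}(u_2\circ\gamma_\alpha)^2\,h_\alpha\,dt .
\]
The set $Q_\delta$ and the function $\alpha\mapsto\|h_\alpha\|_\infty$ are measurable; see the Appendix.

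\begin{proposition}\label{p:local}
If $D=\pi$, then
\[
\lambda_2-\lambda_1\ge3+3\e\Big(1-\int_{Q_\delta}M_\alpha\,d\nu\Big).
\]
\end{proposition}

\begin{proof}
Since $u_2=0$ a.e.\ outside $S$, property (iv) gives $\int_QM_\alpha\,d\nu=1$. Put
\[
f:=\frac{u_2}{u_1},\qquad v_\alpha:=f\circ\gamma_\alpha,\qquad p_\alpha:=h_\alpha\,(u_1\circ\gamma_\alpha)^2 .
\]
Then $\int v_\alpha^2p_\alpha=M_\alpha$, and $\int v_\alpha p_\alpha=0$ by (iii). The profile $h_\alpha$ is log-concave by (ii), and $q=u_1\circ\gamma_\alpha$ satisfies \eqref{f:q} by \eqref{f:AC}. Using the ground state inequality \eqref{f:ground} from the Appendix, then (iv), and then Theorem \ref{t:1d}, we obtain
\begin{align*}
\lambda_2-\lambda_1&\ge\int_\Om|\nabla f|^2u_1^2\,dx\ge\int_Q\Big(\int_{J_\alpha}(v_\alpha')^2p_\alpha\,dt\Big)\,d\nu\\
&\ge3\int_QM_\alpha\,d\nu+3\e\int_{Q\setminus Q_\delta}M_\alpha\,d\nu .\qedhere
\end{align*}
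\end{proof}

We shall also need that a full profile is comparable to its maximum on all of $[-\ell,\ell]$.

\begin{lemma}\label{l:full}
If $\alpha\in Q_\delta$, then $h_\alpha\ge e^{-8}\,9^{1-N}\|h_\alpha\|_\infty$ on $[-\ell,\ell]$.
\end{lemma}

\begin{proof}
Write $h=h_\alpha$ and $H=h^{1/(N-1)}$. For $t\in J_\alpha$, the origin lies between $t$ and one of the points $\pm\ell$. As $H$ is concave and positive, $\ell>\frac\pi4$ and $|t|<\frac\pi2$, we have
\[
H(0)\ge\frac{\ell}{\ell+|t|}H(t)\ge\frac13H(t).
\]
Thus $h(0)\ge3^{1-N}\|h\|_\infty$. Since $h$ is full,
\[
h(\pm\ell)\ge e^{-8}\,h(0)^2/\|h\|_\infty\ge e^{-8}\,9^{1-N}\|h\|_\infty .
\]
By concavity of $H$, the minimum of $h$ on $[-\ell,\ell]$ is attained at an endpoint.
\end{proof}

\section{Estimate of the excess: the volume of the two ends}\label{s:excess}

It remains to bound the mass carried by the full needles. We use two facts, neither of which involves the decomposition.

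\begin{proposition}\label{p:volume}
Let $0<\eta<D$, and let $A,B\subset\R^N$ be bounded measurable sets such that
\[
D-\eta\le|a-b|\le D\qquad\text{for all }a\in A,\ b\in B.
\]
Then $|A|\,|B|\le2\cdot4^NN(N+1)\,D^{N-1}\eta^{N+1}$.
\end{proposition}

\begin{proposition}\label{p:line}
For every straight line $\Lambda\subset\R^N$, $N\ge2$, we have
\[
\int_{\Lambda\cap\Om}u_2^2\,d\mathcal H^1\le\lambda_2^{(N-1)/2}.
\]
\end{proposition}

We postpone their proofs until the end of the section.

\begin{proof}[Proof of Theorem \ref{t:spectral}]
Both sides of \eqref{f:spectral} scale in the same way, so we may assume $D=\pi$. Then $\Om$ lies in a slab of width $\pi$, whence $\lambda_2\ge1$. We choose
\[
\delta:=\frac1{K\lambda_2},\qquad K:=10^{15}.
\]
With the notation of Section \ref{s:needles}, let
\[
A:=\{\varphi\le-\ell+\delta\},\qquad B:=\{\varphi\ge\ell-\delta\},\qquad \Theta:=\int_{Q_\delta}\|h_\alpha\|_\infty\,d\nu .
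\]
For $\alpha\in Q_\delta$, property (i) shows that $\gamma_\alpha$ maps $[-\ell,-\ell+\delta]$ into $A$ and $[\ell-\delta,\ell]$ into $B$. By (iv) and Lemma \ref{l:full},
\[
\min\{|A|,|B|\}\ge e^{-8}\,9^{1-N}\,\delta\,\Theta .
\]
On the other hand, $\varphi$ is $1$-Lipschitz and $\Om$ has diameter $\pi$, so
\[
\pi-4\delta\le\varphi(b)-\varphi(a)\le|a-b|\le\pi\qquad\text{for all }a\in A,\ b\in B.
\]
Proposition \ref{p:volume} with $\eta=4\delta$ gives $|A|\,|B|\le128\,N(N+1)\,\delta^2(16\pi\delta)^{N-1}$. Comparing the two bounds, and using $N(N+1)\le6^{N-1}$, we find
\[
4\Theta^2\le512\,e^{16}\,N(N+1)\,(1296\,\pi\delta)^{N-1}\le(K\delta)^{N-1}.
\]
By Proposition \ref{p:line}, $M_\alpha\le\lambda_2^{(N-1)/2}\|h_\alpha\|_\infty$. Hence
\[
\int_{Q_\delta}M_\alpha\,d\nu\le\lambda_2^{(N-1)/2}\,\Theta\le\frac12(K\delta\lambda_2)^{(N-1)/2}=\frac12 .
\]
Proposition \ref{p:local} and the inequality $\sin\frac\delta2\ge\frac\delta\pi$ now yield
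\[
\lambda_2-\lambda_1\ge3+\frac34\sin^3\frac\delta2\ge3+\frac{3}{4\pi^3K^3\lambda_2^3}\ge3+\frac{c_0}{\pi^8\lambda_2^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By John's theorem, $\Om$ contains an ellipsoid whose dilate by the factor $N$ about its centre contains $\Om$. The smallest semi-axis of this ellipsoid is at least $w/(2N)$, so $\Om$ contains a cube of side $wN^{-3/2}$. By domain monotonicity,
\[
\lambda_2\le\frac{\pi^2N^3(N+3)}{w^2}.
\]
Inserting this bound into the last term of \eqref{f:spectral} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:volume}]
We may assume that $B$ is compact and $|B|>0$. Choose $b_0,\dots,b_N\in B$ spanning a simplex of maximal volume; this simplex is nondegenerate. The barycentric coordinates of any $b\in B$ lie in $[-1,1]$, because replacing $b_i$ by $b$ multiplies the volume by the modulus of the $i$-th coordinate. For $j=0,\dots,N$, set
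\[
\Delta_j(x):=\big|\det(b_i-x)_{i\ne j}\big| .
\]

\smallskip
{\it Step 1: the volume of $B$.} Fix $a\in A$, and pick $j$ for which $\Delta_j(a)$ is largest. It is positive, since the vectors $b_i-a$ span $\R^N$. By Cramer's rule, the coordinates of $b_j-a$ in the basis $(b_i-a)_{i\ne j}$ lie in $[-1,1]$. Consequently, $B-a$ is contained in the parallelepiped
\[
P:=\Big\{\sum_{i\ne j}t_i(b_i-a):\ |t_i|\le2\Big\},\qquad |P|=4^N\Delta_j(a).
\]
Let $P':=P\cap\{|z|\le D\}$. This is a convex set containing the origin and $B-a$. Its subset $(1-\eta/D)P'$ lies in $\{|z|\le D-\eta\}$, so it meets $B-a$ in a null set. Therefore
\begin{equation}\label{f:B}
|B|\le\Big[1-\Big(1-\frac\eta D\Big)^N\Big]|P'|\le\frac{N\eta}{D}\,4^N\sum_{j=0}^N\Delta_j(a)\qquad\text{for every }a\in A.
\end{equation}

\smallskip
{\it Step 2: integration over $A$.} The function $\Delta_j$ is the modulus of the Jacobian determinant of the map
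\[
\Phi_j:\R^N\to\R^N,\qquad\Phi_j(x):=\big(\tfrac12|x-b_i|^2\big)_{i\ne j}.
\]
This map is at most two-to-one. Indeed, subtracting one of the equations of a fibre from the others gives $N-1$ independent linear equations, so the fibre lies in the intersection of a line with a sphere. Moreover, $\Phi_j(A)$ lies in a cube of side $\frac12[D^2-(D-\eta)^2]\le D\eta$. By the area formula,
\[
\int_A\Delta_j(a)\,da\le2(D\eta)^N .
\]
Integrating \eqref{f:B} over $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:line}]
The Dirichlet heat kernel of $\Om$ is nonnegative and bounded above by $\Gamma_t(x-y)$, where $\Gamma_t(z)=(4\pi t)^{-N/2}e^{-|z|^2/4t}$; see \cite{Dav}. Hence, for all $x\in\Om$ and $t>0$,
\[
u_2(x)^2\le e^{2\lambda_2t}\Big(\int_\Om\Gamma_t(x-y)\,|u_2(y)|\,dy\Big)^2\le e^{2\lambda_2t}\int_\Om\Gamma_t(x-y)\,u_2(y)^2\,dy .
\]
The integral of $\Gamma_t$ over any line is at most $(4\pi t)^{-(N-1)/2}$. Integrating over $x\in\Lambda\cap\Om$ and taking $t=1/(4\lambda_2)$, we get
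\[
\int_{\Lambda\cap\Om}u_2^2\,d\mathcal H^1\le e^{1/2}\Big(\frac{\lambda_2}\pi\Big)^{(N-1)/2}\le\lambda_2^{(N-1)/2}.\qedhere
\]
\end{proof}

\section{Appendix}

\noindent{\it The ground state inequality.} We used the following half of the classical identification of the gap with a weighted Neumann eigenvalue (see \cite{TK}):
\begin{equation}\label{f:ground}
\int_\Om\Big|\nabla\frac{u_2}{u_1}\Big|^2u_1^2\,dx\le\lambda_2-\lambda_1 .
\end{equation}
It requires no regularity of $\partial\Om$. For $\phi\in C_c^\infty(\Om)$, testing the equation of $u_1$ with $\phi^2/u_1$ gives
\[
\int_\Om\Big|\nabla\frac{\phi}{u_1}\Big|^2u_1^2\,dx=\int_\Om\big(|\nabla\phi|^2-\lambda_1\phi^2\big)\,dx .
\]
Take $\phi_n\in C_c^\infty(\Om)$ converging to $u_2$ in $H^1_0(\Om)$, with $\phi_n$ and $\nabla\phi_n$ converging almost everywhere. Fatou's lemma gives \eqref{f:ground}.

\medskip
\noindent{\it Measurability.} Extend each $h_\alpha$ by zero. By (i) and (iv) in Theorem \ref{t:needles}, applied to the indicator function of $\{r<\varphi<s\}$, the map $\alpha\mapsto\int_r^sh_\alpha$ is measurable. For every $t\in\R$, including the endpoints of $J_\alpha$, we have
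\[
h_\alpha(t)=\lim_{n\to\infty}n\min\Big\{\int_{t-1/n}^th_\alpha,\ \int_t^{t+1/n}h_\alpha\Big\}.
\]
Hence $\alpha\mapsto h_\alpha(t)$ is measurable, and so are $Q_\delta$ and $\alpha\mapsto\|h_\alpha\|_\infty=\sup_{t\in\mathbb Q}h_\alpha(t)$.

\end{document}
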